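# Knapsack with Small Items by Pigeonhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann proved that Bounded Knapsack with $n$ item types and maximum weight $w_{\max}$ can be solved deterministically in time $\tilde O(n+w_{\max}^2)$. We give a short elementary proof. One pigeonhole argument replaces the theorems on arithmetic progressions in subset sums, and a counting scan replaces the partition of the items. The algorithm makes one dynamic-programming update per weight and runs in time $O(n+w_{\max}^2\log^2(2w_{\max}))$.

## 1. Introduction

An instance of *Bounded Knapsack* consists of a capacity $C\ge 0$ and $n$ records $(w_i,p_i,u_i)$ of positive integers. Record $i$ stands for $u_i$ *items*, each of weight $w_i$ and profit $p_i$, where $u_i$ is given in binary. We seek a set of items of total weight at most $C$ and maximum total profit.

Let $W$ be the least power of two with $W\ge w_{\max}=\max_i w_i$. Logarithms are to base 2. As usual, arithmetic has unit cost. All numbers we use are polynomially bounded in $n$ and the input integers.

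**Theorem 1.** *Bounded Knapsack can be solved deterministically in time $O(n+W^2\log^2(2W))$. In particular, it can be solved in time $\tilde O(n+w_{\max}^2)$.*

### Previous results

Building on the proximity bound of Eisenbrand and Weismantel [EW20], Polak, Rohwedder and Węgrzycki [PRW21] obtained time $O(n+W^3)$. Chen, Lian, Mao and Zhang [CLMZ24] improved this to $\tilde O(n+W^{2.4})$. Bringmann [Bri24] reached $\tilde O(n+W^2)$, with at least seven logarithmic factors. Independently, Jin [Jin24] obtained $O(n+W^2\log^4W)$ for the case $u_i=1$. The last three results rest on the dense subset sum theorems of Bringmann and Wellnitz [BW21].

The simplest previous proof we know is due to Vaughn [Vau26] and gives $O(n+W^2\log^3W)$. It retains Bringmann's partition approach, and it derives the required arithmetic progression from Kneser's theorem and a popular-pairs argument.

Recent advances on $(\min,+)$-convolution have led to exponents below 2. Zhou [Zho26] gives a randomized algorithm with exponent $1.961$. Chen, Mao and Zhang [CMZ26] give a deterministic one with exponent $1.99986$, up to factors polynomial in the bit length. These algorithms are asymptotically faster than ours, and their proofs are far longer.

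### What is new

Our contribution is a simpler proof of Bringmann's theorem. It has two new steps.

1. If two multisets have no common positive subset sum and one has a large sum, then the other is concentrated on few values (Lemma 3). We prove this directly by pigeonhole, without constructing a progression.
2. A scan that only counts occurrences finds $O(k)$ weights outside which an optimum differs from the greedy solution by total weight $O(W^2\log(2k)/k)$ (Lemma 4).

| | [Bri24] | [Vau26] | This paper |
|---|---|---|---|
| Additive theorem imported | dense subset sums | Kneser | none |
| Progression in the subset sums | needed | needed | not needed |
| Separate proximity lemma and reduction to $O(W^2)$ items | used | used | not needed |
| Grouping | $O(\log^2W)$ sets of items | $O(\log^2W)$ sets of items | $\log(2W)$ sets of weights |
| Factor multiplying $W^2$ | at least $\log^7W$ | $\log^3W$ | $\log^2W$ |

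Sections 2–4 prove the bound $O(n\log(2n)+W^2\log^2(2W))$, which is already Bringmann's theorem at full strength. The only result they cite is the SMAWK matrix-searching algorithm, which the earlier proofs also use. Section 5 makes the input term linear. It also shows how to avoid SMAWK at the cost of one logarithm.

### Borrowed ideas

Growing a set of subset sums by averaging goes back to Erdős and Heilbronn [EH64]. Pigeonholing differences of prefix sums is classical, and a version appears in [PRW21]. Adding up the numbers of subset sums of disjoint blocks is standard for zero-sum-free sequences; see [BEN75].

The exchange argument in Section 3, including its separate use on selected and unselected items, follows [CLMZ24, Bri24]. We break ties as in [Vau26]. The concave update for items of equal weight comes from [KP04, AT19, PRW21], and tables of growing width come from [CLMZ24].

## 2. Multisets without a common subset sum

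A *scale* is a number $k\in\{1,2,4,\dots,W\}$. For each scale put

$$N_k=\frac{24\,W\log(2k)}{k},\qquad \Delta_k=8WN_k .$$

These are positive integers, and they do not increase from one scale to the next. Write $[W]=\{1,\dots,W\}$, and write $\Sigma A$ for the sum of a multiset $A$.

**Lemma 2.** *Let $S$ be a finite nonempty set of integers and $V$ a set of $k$ positive integers. Then some $v\in V$ satisfies*

$$|S\cup(S+v)|\ge |S|+\tfrac12\min(|S|,k).$$

*Proof.* Let $T$ consist of the $m=\min(|S|,k)$ largest elements of $S$. Consider the pairs $(t,v)\in T\times V$ with $t+v\in S$. For such a pair, $\{t,t+v\}$ is a two-element subset of $T$, and this subset determines the pair. So there are at most $\binom m2\le mk/2$ such pairs, and some $v$ occurs in at most $m/2$ of them. For this $v$, at least $m/2$ elements of $T+v$ lie outside $S$. ∎

**Lemma 3.** *Let $A$ and $B$ be multisets of integers from $[W]$ with no common positive subset sum, and let $k$ be a scale. If $\Sigma B\ge N_kW$, then one can delete at most $N_k$ elements from $A$ so that fewer than $k$ distinct values remain.*

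*Proof.* Suppose that at least $k$ distinct values remain after every deletion of at most $N_k$ elements. Put $\ell=2\log(2k)$ and $h=6W/k$, so that $N_k=2\ell h$.

*Blocks.* We take disjoint blocks $A_1,\dots,A_h$ out of $A$, each of $2\ell$ elements, one element at a time. At every step at least $k$ distinct values are available. We choose among them by Lemma 2, applied to the set $S$ of subset sums of the current block.

Each block starts with $S=\{0\}$. While $|S|<k$, each step multiplies $|S|$ by at least $3/2$. Since $(3/2)^\ell\ge k$, we have $|S|\ge k$ after $\ell$ steps. Each of the next $\ell$ steps adds at least $k/2$ sums. Hence every block has at least $\ell k/2$ distinct positive subset sums.

*Pigeonhole.* List the elements of $B$ in any order. For $1\le i\le h$, let

$$a_i=\Sigma A_1+\dots+\Sigma A_{i-1},$$

and let $b_i$ be the largest prefix sum of $B$ that is at most $a_i$, allowing the empty prefix. Since $a_i\le N_kW\le\Sigma B$, we have $0\le a_i-b_i<W$.

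For each $i$ and each distinct positive subset sum $s$ of $A_i$, write down the number $a_i-b_i+s$. We write at least $h\ell k/2=3\ell W$ positive integers, all smaller than $W+2\ell W\le3\ell W$. So two of them are equal, and these two come from different blocks. That is,

$$a_i-b_i+\Sigma P=a_j-b_j+\Sigma Q$$

for some $i<j$ and some nonempty $P\subseteq A_i$ and $Q\subseteq A_j$. Rearranging gives

$$b_j-b_i=\Sigma(A_i\setminus P)+\Sigma A_{i+1}+\dots+\Sigma A_{j-1}+\Sigma Q .$$

The right side is a positive subset sum of $A$. The left side is then a positive difference of prefix sums of $B$, so it is a subset sum of $B$. This is a contradiction. ∎

## 3. A few weights carry most of the change

Assume that not all items fit, since otherwise the problem is trivial. Sort the records by nonincreasing ratio $p_i/w_i$, breaking ties by index. Picture all items on a line in this order; the algorithm never writes out this line. For a set $I$ of items, let $w(I)$ and $p(I)$ be its total weight and profit.

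Let $G$, the greedy solution, be the longest prefix of the line with weight at most $C$. Call its right end the *cut*. Let $X$ be the optimal solution whose incidence vector is lexicographically greatest. We need two facts.

**Balance.** *$|w(X\setminus G)-w(G\setminus X)|<W$.*

Indeed, each of $G$ and $X$ omits an item that cannot be added to it. So both $w(G)$ and $w(X)$ lie in $(C-W,C]$.

**Exchange.** *Let $I$ be a nonempty set of items outside $X$ and $J$ a nonempty subset of $X$. If all of $I$ precedes all of $J$, then $w(I)\ne w(J)$.*

Otherwise the ratio order gives $p(I)\ge p(J)$. Then $(X\setminus J)\cup I$ is optimal and lexicographically greater than $X$.

For $v\in[W]$, *class $v$* consists of the items of weight $v$, in line order. The set $G$ takes a prefix of each class, and by Exchange applied to single items, so does $X$. Let these prefixes have lengths $g_v$ and $g_v+z_v$, respectively. The integers $z_v$ determine $X$.

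**The scan.** Fix a scale $k$. Walk from the cut to the right end of the line, counting the items of each weight. Mark the first $3(k-1)$ weights whose counts come to exceed $2N_k/k$, or all such weights if there are fewer. Then do the same from the cut to the left end, with fresh counters. Let $K_k$ be the set of weights marked in either walk.

Thus $|K_k|<6k$ and $K_1=\emptyset$. Passing a whole record takes one addition to one counter, so $K_k$ is computed in time $O(n+W)$.

**Lemma 4.** *For every scale $k$ and every set $U\subseteq[W]\setminus K_k$,*

$$\Big|\sum_{v\in U}v\,z_v\Big|\le\Delta_k .$$

*Proof.* Write $N=N_k$. The sum equals the total weight of the items of $X\setminus G$ with weights in $U$, minus the corresponding total for $G\setminus X$. It suffices to bound each total by $8NW$.

Reversing the line and complementing both $G$ and $X$ preserves Balance and Exchange. It also swaps the two walks and the two totals. The argument below uses only Balance and Exchange, so we need only treat $X\setminus G$.

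If $w(X\setminus G)<(N+1)W$, we are done. Otherwise Balance gives $w(G\setminus X)\ge NW$. Split the line into consecutive segments $G,Z,R$, where $R$ is the shortest suffix with $w(R\cap X)\ge NW$. This suffix lies to the right of the cut, and by minimality $w(R\cap X)<(N+1)W$.

By Exchange, Lemma 3 applies to the weight multisets of both pairs

$$(A,B)=(Z\cap X,\ G\setminus X)\qquad\text{and}\qquad(A,B)=(Z\setminus X,\ R\cap X).$$

Together, the two conclusions give a set $V$ of at most $2(k-1)$ weights such that at most $2N$ items of $Z$ have a weight outside $V$.

Call a weight *frequent* if it occurs more than $2N/k$ times in $Z$. At most $k-1$ weights outside $V$ are frequent, so at most $3(k-1)$ weights are frequent in all. The rightward walk begins with $Z$, so the frequent weights are the first to exceed the threshold. They are therefore all marked, and no weight in $U$ is frequent.

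Hence the number of items of $Z$ with a weight in $U$ is at most

$$2N+|V|\cdot\frac{2N}{k}\le6N .$$

Every item of $X\setminus G$ lies in $Z$ or in $R\cap X$. So those with weights in $U$ weigh at most $6NW+(N+1)W\le8NW$ in total. ∎

## 4. The algorithm

We run a dynamic program over the weights. Its table is indexed by the change in weight relative to $G$ and stores the change in profit. Lemma 4 tells us in which order to process the weights and how wide the table must be.

**Levels.** The *level* of $v\in[W]$ is the largest scale $k$ such that

$$v\notin K_1\cup K_2\cup K_4\cup\dots\cup K_k.$$

It exists because $K_1=\emptyset$. A weight of level $k<W$ lies in $K_{2k}$, and at most $W$ weights have level $W$. So for every scale $k$, at most $12k$ weights have level $k$.

**Profit functions.** Let $f_v(z)$ be the profit of the first $g_v+z$ items of class $v$ minus the profit of the first $g_v$. This defines $f_v$ on an interval of *legal* integers $z$, which contains $0$.

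Let $H=1+\sum_i u_ip_i$. Extend $f_v$ to all integers by letting it drop by $H$ with each step beyond either end of the legal interval. From left to right, the increments $f_v(z+1)-f_v(z)$ are first $H$, then the profits of class $v$ in nonincreasing order, and finally $-H$. So $f_v$ is concave.

> **Algorithm.**
>
> 1. Sort the records. Compute $G$, the sets $K_k$ and the levels.
> 2. Start with the one-entry table $D[0]=0$.
> 3. For $k=W,\,W/2,\,\dots,\,1$:
>    - Widen $D$ to the indices $-\Delta_k,\dots,\Delta_k$, filling new entries with $-H$.
>    - For each weight $v$ of level $k$, replace $D$ by the table
>      $$D'[s]=\max\{D[s-vz]+f_v(z):\ z\in\mathbb Z,\ |s-vz|\le\Delta_k\},\qquad |s|\le\Delta_k .$$
> 4. Return $p(G)+\max\{D[s]:\ |s|\le\Delta_1,\ s\le C-w(G)\}$.

**The output is at least $p(X)$.** At any point in round $k$, the set $U$ of weights processed so far is disjoint from $K_k$. By Lemma 4, $s_U=\sum_{v\in U}vz_v$ is an index of the table. Taking $z=z_v$ in each update shows by induction that

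$$D[s_U]\ge\sum_{v\in U}f_v(z_v).$$

At the end $U=[W]$. Then $s_U=w(X)-w(G)\le C-w(G)$, and the right side equals $p(X)-p(G)$.

**The output is at most $p(X)$.** Let $D[s]$ be the entry chosen in step 4. We have just shown that $D[s]\ge p(X)-p(G)\ge0$.

Unrolling the updates writes $D[s]$ as a starting value, $0$ or $-H$, plus at most one term $f_v(y_v)$ for each weight $v$. Each term is at most the total profit of class $v$. If $y_v$ is illegal, the term is at most that profit minus $H$. Since $H$ exceeds the total profit of all items and $D[s]\ge0$, the starting value must be the initial entry $D[0]=0$, and every $y_v$ must be legal.

Now take the first $g_v+y_v$ items of each class $v$. This set has weight $w(G)+s\le C$ and profit $p(G)+D[s]$. So the output is the profit of a feasible solution. Storing the maximizing $z$ in every update lets us recover that solution.

**Running time.** We use the following standard result.

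> **SMAWK** [AKM+87]. Suppose the entries of a real $m\times m$ matrix $M$ can be evaluated in constant time and satisfy $M_{i,j}+M_{i+1,j+1}\ge M_{i,j+1}+M_{i+1,j}$. Then the position of a maximum in every row can be found deterministically in total time $O(m)$.

Consider the update for weight $v$ in round $k$. It needs $f_v(z)$ only for $|z|\le2\Delta_k/v$. Once the records are bucketed by weight, we can tabulate these values in time $O(\Delta_k)$ by walking outward from the cut within class $v$.

For each residue $r$ modulo $v$, the entries $D'[r+vi]$ are the row maxima of the square matrix

$$M_{i,j}=D[r+vj]+f_v(i-j),$$

where $r+vi$ and $r+vj$ range over the table indices with that residue. With $d=i-j$, the SMAWK condition reads $2f_v(d)\ge f_v(d-1)+f_v(d+1)$, which is concavity. The orders of these matrices add up to $2\Delta_k+1$, so the update takes time $O(\Delta_k)$.

Round $k$ has at most $12k$ updates, so it costs $O(k\Delta_k)=O(W^2\log(2k))$. There are $\log(2W)$ rounds. Step 1 costs $O(n\log(2n)+(n+W)\log(2W))$. Since $n\log(2W)\le n\log(2n)+W\log(2W)$, the total time is

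$$O\big(n\log(2n)+W^2\log^2(2W)\big)=\tilde O(n+w_{\max}^2).$$

This proves Bringmann's theorem. ∎

## 5. Two refinements

**A linear input term.** To obtain the exact bound in Theorem 1, we discard most records before sorting, in the manner of [PRW21].

The record at the cut can be found in time $O(n)$ without sorting [BZ80]. Split the candidate records at their median in the ratio order, using linear-time selection [BFP+73]. Add up the weight of the earlier half, and recurse into the half that contains the cut. If the cut falls inside a record, split that record in two.

Lemma 4 with $k=1$ and $U=\{v\}$ gives $|z_v|\le\Delta_1/v=192W^2/v$. So within class $v$, the sets $X$ and $G$ agree outside the $\lceil192W^2/v\rceil$ records nearest to the cut on each side. We find these records by selection, in time $O(n+W)$ over all classes. We fix all other records as in $G$ and reduce the capacity accordingly. This preserves the optimum, because $X$ agrees with the fixed choices.

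Only $O(W^2\log(2W))$ records remain. Section 4 solves the remaining instance in time $O(W^2\log^2(2W))$. This proves Theorem 1. ∎

**Avoiding SMAWK.** Summing the SMAWK condition over a rectangle gives

$$M_{i',j'}-M_{i',j}\ge M_{i,j'}-M_{i,j}\qquad(i<i',\ j<j').$$

So the leftmost maximum of a row never moves left as the row index grows. Find it in the middle row by inspection, then recurse on the upper-left and lower-right submatrices, keeping its column in both. There are $O(\log(2m))$ levels of recursion, and each costs $O(m)$.

With this routine, Sections 2–4 use no outside result other than sorting. They then give time $O(n\log(2n)+W^2\log^3(2W))$, which is still $\tilde O(n+w_{\max}^2)$.
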